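# Fluctuation limits of Galton–Watson processes with immigration: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a sequence of Galton–Watson processes with immigration to have a fluctuation limit, and we determine all possible limits. Nothing is assumed about moments, criticality, scaling or centring. The main step is a rigidity theorem: convergence at one pair of times to a dependent pair already forces near-criticality and tightness of the whole fluctuation process. In particular, we obtain a converse to Ma's fluctuation limit theorem.

## 1. The problem and previous results

For each $n$ let
$$y_n(k)=\sum_{j=1}^{y_n(k-1)}\xi_n(k,j)+\eta_n(k),\qquad y_n(0)=x_n,\qquad Y_n(t)=y_n(\lfloor nt\rfloor).$$
Here $x_n\in\mathbb N=\{0,1,\dots\}$ is deterministic. The $\xi_n(k,j)$ and $\eta_n(k)$ are mutually independent copies of $\mathbb N$-valued variables $\xi_n$ and $\eta_n$. We write $\mathbb D$ for $D([0,\infty),\mathbb R)$ with the $J_1$ topology, and $e_a(t)=\int_0^te^{ar}dr$.

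**Definition.** A *fluctuation limit at scale $c_n>0$* is a stochastically continuous, non-deterministic process that is the finite-dimensional limit of $(Y_n-A_n)/c_n$, where the $A_n$ are deterministic functions with $A_n(t_0)/c_n\to\infty$ for some $t_0>0$.

Since $Y_n$ is integer-valued, a non-degenerate limit requires $\inf c_n>0$. After multiplying by a constant, we assume $c_n\ge1$ throughout.

Ispány, Pap and van Zuijlen [7] obtained Gaussian Ornstein–Uhlenbeck limits under finite-variance and Lindeberg conditions. Ma [12, Theorem 2.2] extended this to limits with jumps. He assumes that $x_n=0$, that $\bar m_n=E\xi_n$ and $\bar\omega_n=E\eta_n$ are finite, and the following.

* **(M1)** $n/c_n\to\infty$, $\;n/c_n^2\to\gamma_0$, $\;n(\bar m_n-1)\to a$, and $\bar\omega_n\to\omega$.
* **(M2)** The functions
$$G_n(\lambda)=n^2\big[1-\bar m_n\lambda/c_n-E(1-\lambda/c_n)^{\xi_n}\big],\qquad H_n(\lambda)=n\big[1-\bar\omega_n\lambda/c_n-E(1-\lambda/c_n)^{\eta_n}\big]$$
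converge and are uniformly Lipschitz on bounded intervals.

He proves that $(Y_n-EY_n)/c_n$ converges in $\mathbb D$. The limit can be written as the solution of
$$Z(t)=a\int_0^tZ(r)\,dr+X\Big(\int_0^t\phi(r)\,dr\Big)+I(t),\tag{1}$$
where $\phi=\omega e_a$, and $X,I$ are independent Lévy processes with finite means and no negative jumps.

Sufficient conditions for Ornstein–Uhlenbeck type limits were also given by Yang [15]. Rahimov [13] obtained Gaussian limits for growing, generation-dependent immigration. Barczy and Bezdány [1] recently proved first-order limit theorems for general inhomogeneous immigration under moment conditions.

Characterisations of limits are classical in two neighbouring problems: processes without immigration (Lamperti [10], Grimvall [5]) and processes without centring (Kawazu and Watanabe [9]; see also [2, 11]). To my knowledge, only sufficient conditions were known for fluctuation limits with immigration.

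## 2. Results

Put $\chi(u)=(u\wedge1)\vee(-1)$ and $\rho(u)=\chi(u)^2=u^2\wedge1$. Let $q_n$ be an integer median of $\eta_n$, and define
$$\hat\xi_n=\frac{\xi_n-1}{c_n},\qquad \hat\eta_n=\frac{\eta_n-q_n}{c_n},\qquad m_n=1+c_nE\chi(\hat\xi_n),\qquad \omega_n=q_n+c_nE\chi(\hat\eta_n).$$
The truncated means $m_n,\omega_n$ are always finite and non-negative. Set
$$b_n=x_n+n\omega_n,\qquad B_n(t)=x_nm_n^{\lfloor nt\rfloor}+\omega_n\sum_{0\le j<\lfloor nt\rfloor}m_n^j,\qquad Z_n=\frac{Y_n-B_n}{c_n},$$
$$\psi_n^\xi(\theta)=Ee^{i\theta(\xi_n-m_n)/c_n}-1,\qquad \psi_n^\eta(\theta)=Ee^{i\theta(\eta_n-\omega_n)/c_n}-1.$$
Our conditions are as follows.

* **(C1)** $b_n/c_n\to\infty$, and $n(m_n-1)\to a$ for some $a\in\mathbb R$.
* **(C2)** The functions
$$\Psi_{0,n}=n\big(x_n\psi_n^\xi+\psi_n^\eta\big),\qquad \Psi_{1,n}=n^2\big((m_n-1)x_n+\omega_n\big)\psi_n^\xi$$
converge pointwise to functions $\Psi_0,\Psi_1$ that are continuous at $0$.

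When $x_n=0$, (C2) says that two ordinary i.i.d. sums converge in law: the sum of $\lfloor nb_n\rfloor$ copies of $(\xi_n-m_n)/c_n$, and the sum of $n$ copies of $(\eta_n-\omega_n)/c_n$.

We also use a hypothesis involving only two times.

* **(H)** For some $0<s<t$ and some reals $\alpha_n,\alpha_n'$,
$$(U_n,U_n'):=\Big(\frac{Y_n(s)-\alpha_n}{c_n},\frac{Y_n(t)-\alpha_n'}{c_n}\Big)\Rightarrow(U,U'),$$
where $U$ and $U'$ are not independent.

**Theorem 1 (criterion).** *For arbitrary $\xi_n,\eta_n,x_n,c_n$, the following are equivalent.*

(a) *There is a fluctuation limit at scale $c_n$.*

(b) *(H) holds with $\alpha_n/c_n\to\infty$, and for each $r$ in a dense subset of some non-empty open interval, $Y_n(r)/c_n$ converges in law after a deterministic centring.*

(c) *(C1) and (C2) hold, with $(\Psi_0,\Psi_1)\ne(0,0)$.*

*In this case $Z_n\Rightarrow Z$ in $\mathbb D$, where $Z(t)=a\int_0^tZ(r)\,dr+M(t)$ and $M$ has independent increments with*
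$$\log Ee^{i\theta M(t)}=\int_0^t\big(\Psi_0(\theta)+e_a(r)\Psi_1(\theta)\big)dr.\tag{2}$$
*Every fluctuation limit at scale $c_n$ has the law of $Z$ plus a continuous deterministic function.*

**Theorem 2 (two-time rigidity).** *Assume (H).*

(i) *If $\alpha_n/c_n\to\infty$, then (C1) holds,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\big\{nb_nE\rho(\hat\xi_n/K)+nE\rho(\hat\eta_n/K)\big\}=0,\tag{T}$$
*and $(Z_n)$ is tight in $\mathbb D$.*

(ii) *If $\alpha_n/c_n$ is bounded, then $Y_n(r)/c_n$ is tight for every $r\ge0$.*

All our results also hold along subsequences. Since $Y_n\geq 0$, the ratio $\alpha_n/c_n$ is bounded below, so the two cases are exhaustive up to subsequences. Case (ii) is the classical regime, in which no centring is needed. Dependence cannot be dropped from (H): the choice $\xi_n=0$, $\eta_n\sim\mathrm{Poisson}(n)$, $c_n=\sqrt n$ gives independent Gaussian limits with $m_n=0$.

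**Theorem 3 (all limits).** *Up to adding a continuous deterministic function, the fluctuation limits are exactly the non-deterministic solutions of (1) with*
$$\phi(r)=pe^{ar}+(1-p)e_a(r),\qquad p\in[0,1],\tag{3}$$
*and with independent Lévy processes $X,I$ of one of the following types.*

(I) *$a\in\mathbb R$, $X$ has no negative jumps, and $I$ is arbitrary.*

(II) *$a=0$, and for some $c\ge1$, $X$ and $I$ are compound Poisson with jumps in $c^{-1}\{-1,1,2,\dots\}$ and $c^{-1}\mathbb Z$ respectively.*

**Corollary 4 (converse to Ma's theorem).** *Assume $x_n=0$ and (M1) with $\omega>0$. If $(Y_n-EY_n)/c_n$ converges in $\mathbb D$ to a non-deterministic process, then (M2) holds.*

The principal new results are the necessity statements and the classification. The sufficiency statement also goes beyond [12]: it allows infinite means, negative jumps, and arbitrary initial values and population scales. Proposition 7 extends sufficiency to dependent, non-stationary immigration.

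## 3. Sums of independent variables

For $L>0$ put $D_L(V)=E\rho((V-V')/L)$, where $V'$ is an independent copy of $V$. The symmetrisation inequality [4, V.5] and the bound $\rho(u+v)\le2\rho(u)+2\rho(v)$ give, for any median $q$ of $V$ and any real $z$,
$$\tfrac12E\rho\big((V-q)/L\big)\le D_L(V)\le4E\rho\big((V-z)/L\big).\tag{4}$$
If $W$ is symmetric and independent of $V$, then $|V+W|\ge|V|$ with conditional probability at least $1/2$ given $V$. Hence
$$E\rho\big((V+W)/L\big)\ge\tfrac12E\rho(V/L).\tag{5}$$
We also use the elementary inequality
$$L\int_0^{1/L}(1-\cos\theta u)\,d\theta=1-\frac{\sin(u/L)}{u/L}\ge\tfrac17\rho(u/L).\tag{6}$$

**Lemma 5.** *If $S=\sum_jV_j$ is a finite sum of independent variables and $D_L(S)\le1/4$, then $\sum_jD_L(V_j)\le28D_L(S)$.*

*Proof.* Let $f_j(\theta)=|Ee^{i\theta V_j}|^2$ and $f=\prod_jf_j$. For $0\le\theta\le1/L$ we have $1-f(\theta)\le2D_L(S)\le1/2$. Therefore $\sum_j(1-f_j)\le-\log f\le4D_L(S)$. Average over $\theta$ and use (6). ∎

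We recall a classical fact ([4, XVII.1]; [8, Theorems 15.14 and 16.14]). Let $N_n\to\infty$ and let $V_{n,j}$ be i.i.d. copies of $V_n$. The following are equivalent:

* $\sum_{j\le N_n}V_{n,j}$ converges in law;
* $N_n(Ee^{i\theta V_n}-1)$ converges pointwise to a function $\psi$ continuous at $0$;
* $N_nE\chi(V_n)$ converges, and the finite measures $\Lambda_n(du)=N_n\rho(u)P(V_n\in du)$ converge weakly.

In that case the walks $u\mapsto\sum_{j\le N_nu}V_{n,j}$ converge in $\mathbb D$ to the Lévy process with exponent $\psi$.

Call $(V_n)$ *$N_n$-tight* if
$$\lim_{K\to\infty}\limsup_nN_nE\rho(V_n/K)=0.$$
This implies $N_nE\rho(V_n)=O(1)$, because $\rho(u)\le K^2\rho(u/K)$ for $K\ge1$.

Let $k_\theta(u)=(e^{i\theta u}-1-i\theta\chi(u))/\rho(u)$, with $k_\theta(0)=-\theta^2/2$. This function is bounded and continuous in $u$. Let $\mathcal E$ be the real vector space of functions $\theta\mapsto\int k_\theta\,d\Lambda$, with $\Lambda$ a finite signed measure. By uniqueness of the Lévy–Khintchine representation,
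$$\text{the only function of the form }\theta\mapsto id\theta,\ d\in\mathbb R,\text{ in }\mathcal E\text{ is }0.\tag{7}$$

**Lemma 6.** *Let $(V_n)$ be $N_n$-tight and put $d_n=E\chi(V_n)$. Every subsequence has a further subsequence along which $\Lambda_n\to\Lambda$ weakly and $N_nd_n^2\to\gamma<\infty$. Whenever these two limits exist,*
$$N_n\big(Ee^{i\theta(V_n-d_n)}-1\big)\to\psi(\theta):=\int k_\theta\,d(\Lambda-\gamma\delta_0).$$
*The walks with steps $V_n-d_n$ then converge in $\mathbb D$ to the Lévy process with exponent $\psi\in\mathcal E$. Its Lévy measure is $\rho^{-1}\Lambda$ on $\mathbb R\setminus\{0\}$.*

*Proof.* The masses of the $\Lambda_n$ are bounded, and $\Lambda_n(|u|>K)\le N_nE\rho(V_n/K)$. Also $N_nd_n^2\le N_nE\rho(V_n)$. This gives the subsequence. Now multiply
$$Ee^{i\theta V_n}=1+i\theta d_n+N_n^{-1}\int k_\theta\,d\Lambda_n$$
by $e^{-i\theta d_n}=1-i\theta d_n-\theta^2d_n^2/2+o(1/N_n)$. The product is $1+\psi(\theta)/N_n+o(1/N_n)$, and $\psi$ is continuous. ∎

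**Example (infinite means).** Let $P(\eta\ge j)=1/j$ for $j\ge1$, and take $\eta_n=\eta$, $x_n=0$, $c_n=n$. Let $\xi_n$ be distributed as $1+\eta$ with probability $1/(n\log n)$, and equal $1$ otherwise. Then $b_n\sim n\log n$ and $n(m_n-1)\to1$. Lemma 6 applies to both walks with $\gamma=0$ and $\Lambda(du)=\rho(u)u^{-2}1_{\{u>0\}}du$. By Theorem 1, $Z_n$ converges to the solution of
$$Z(t)=\int_0^tZ(r)\,dr+X(e^t-1-t)+I(t),$$
where $X,I$ are independent spectrally positive $1$-stable processes. Here $E\xi_n=E\eta_n=\infty$.

## 4. From random walks to fluctuations

This section uses the discrete Lamperti representation [2] and the time-change method of [3, Chapter 11].

In the next proposition only, $(\eta_n(k))_{k\ge1}$ may be any $\mathbb N$-valued sequence independent of the offspring variables. Let $\tilde m_n$ and $\tilde\omega_n(k)$ be real and let $\beta_n>0$. With $\xi_{n,j}$ i.i.d. copies of $\xi_n$, independent of the immigration, put
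$$X_n(u)=\sum_{j\le n\beta_nu}\frac{\xi_{n,j}-\tilde m_n}{c_n},\qquad I_n(t)=\sum_{k\le nt}\frac{\eta_n(k)-\tilde\omega_n(k)}{c_n},$$
$$\tilde B_n(t)=x_n\tilde m_n^{\lfloor nt\rfloor}+\sum_{k\le nt}\tilde m_n^{\lfloor nt\rfloor-k}\tilde\omega_n(k),\qquad \tilde Z_n=\frac{Y_n-\tilde B_n}{c_n}.$$

**Proposition 7.** *Suppose $a_n:=n(\tilde m_n-1)\to a$ and $c_n/\beta_n\to0$.*

(i) *If the suprema of $|X_n|$, $|I_n|$ and $|\tilde B_n|/\beta_n$ on each compact interval are bounded in probability, then so are those of $|\tilde Z_n|$.*

(ii) *Suppose $X_n\Rightarrow X$ and $I_n\Rightarrow I$ in $\mathbb D$, where $X$ is a Lévy process. Suppose $\tilde B_n/\beta_n\to\phi$ locally uniformly, where $\phi$ is continuous and either positive on $(0,\infty)$ or identically zero. Then $\tilde Z_n$ converges in $\mathbb D$ to the solution of (1), with $X$ and $I$ independent.*

Ma's theorem is the case $\beta_n=n$ with centring by the true means, since his lemmas on $G_n,H_n$ give convergence of the two walks.

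*Proof.* Construct $y_n$ by using $\xi_{n,1},\xi_{n,2},\dots$ in order, one generation after another. This does not change its law. Summing the recursion gives
$$\tilde Z_n(t)=a_n\int_0^{\lfloor nt\rfloor/n}\tilde Z_n(r)\,dr+M_n(t),\tag{8}$$
where
$$M_n=X_n\circ\tau_n+I_n,\qquad \tau_n(t)=\int_0^{\lfloor nt\rfloor/n}\frac{Y_n(r)}{\beta_n}\,dr.$$

(i) Fix $T$ and choose $C$ with $|\tilde B_n|\le(C-1)\beta_n$ on $[0,T]$. Put
$$\Theta_n=e^{|a_n|T}\Big(\sup_{[0,CT]}|X_n|+\sup_{[0,T]}|I_n|\Big)=O_P(1).$$
The event $\{c_n\Theta_n\le\beta_n\}$ has probability tending to one. On it, we show by induction that $|\tilde Z_n(k/n)|\le\Theta_n$ for $k\le nT$. If this holds for all $j<k$, then $y_n(j)\le C\beta_n$ for $j<k$, so $\tau_n\le CT$ on $[0,k/n]$. The discrete Gronwall inequality applied to (8) now gives the bound at $k$.

(ii) By (i), $Y_n/\beta_n\to\phi$ and $\tau_n\to\Phi:=\int_0^\cdot\phi$, locally uniformly in probability. Hence $(X_n,I_n,\tau_n)\Rightarrow(X,I,\Phi)$ in the product topology.

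Composition is $J_1$-continuous when the limiting inner function is continuous and strictly increasing. Addition is $J_1$-continuous at pairs without common jumps [14, Theorems 3.1 and 4.1]. The process $X\circ\Phi$ has no fixed jump times and is independent of $I$, so almost surely they have no common jumps. Thus $M_n\Rightarrow M:=X\circ\Phi+I$. If $\phi\equiv0$, the same conclusion holds because $X_n\circ\tau_n\to0$ locally uniformly in probability.

Solving (8) gives
$$\tilde Z_n(t)=M_n(t)+a_n\int_0^{\lfloor nt\rfloor/n}\tilde m_n^{\lfloor nt\rfloor-1-\lfloor nr\rfloor}M_n(r)\,dr.$$
If $M_n\to M$ in $\mathbb D$, the second term converges locally uniformly to the continuous function $a\int_0^te^{a(t-r)}M(r)\,dr$. Skorokhod's representation theorem finishes the proof. ∎

We now return to i.i.d. immigration.

**Lemma 8.** *Assume (C1) and (T). Every subsequence has a further subsequence along which:*

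* *$x_n/b_n\to p$, $\;nb_n\psi_n^\xi\to\psi_X$ and $n\psi_n^\eta\to\psi_I$, where $\psi_X,\psi_I\in\mathcal E$ are the exponents of Lévy processes $X,I$;*
* *$Z_n$ converges in $\mathbb D$ to the solution of (1) with $\phi$ as in (3);*
* *(C2) holds with $\Psi_0,\Psi_1\in\mathcal E$, and $M=X\circ\Phi+I$ has independent increments and satisfies (2).*

*Proof.* Apply Lemma 6 to $\hat\xi_n$ and $\hat\eta_n$. Then apply Proposition 7(ii) with $\beta_n=b_n$, $\tilde m_n=m_n$ and $\tilde\omega_n(k)=\omega_n$. The limits in (C2) are
$$\Psi_0=p\psi_X+\psi_I,\qquad\Psi_1=(ap+1-p)\psi_X.$$
Since $\phi=p+(ap+1-p)e_a$, we have $\phi(r)\psi_X+\psi_I=\Psi_0+e_a(r)\Psi_1$. This is (2). ∎

## 5. Proof of Theorem 2

We often omit the index $n$. Put $k_0=\lfloor ns\rfloor$, $k_1=\lfloor nt\rfloor$ and $l=k_1-k_0$. Let $\zeta_k$ be the size of generation $k$ of the process with one ancestor and no immigration. By the branching property we may write
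$$(Y_n(s),Y_n(t))=(y,\ S_y+R).$$
Here $S$ is a random walk with steps distributed as $\zeta_l$, the variable $R$ is the contribution of immigrants arriving after $k_0$, and $y,S,R$ are independent. The variable $U$ is non-degenerate, since it is not independent of $U'$.

Define
$$u_k(\lambda)=-c\log Ee^{-\lambda\zeta_k/c},\qquad\lambda\ge0.$$
Each $u_k$ is non-decreasing and concave, $u_k(0)=0$, and $u_k$ is the $k$-th iterate of $u_1$. In particular, **each orbit $k\mapsto u_k(\lambda)$ is monotone**. Conditioning on the immigration gives
$$Ee^{-\lambda y_n(k)/c}=E\exp\Big\{-\frac1c\Big(x_nu_k(\lambda)+\sum_{j=1}^k\eta_n(j)u_{k-j}(\lambda)\Big)\Big\}.\tag{9}$$
Finally, put $F=x_n+\sum_{j\le k_0}\eta_n(j)$.

### Part (i)

Let $\beta$ be an integer median of $y$. Tightness of $U_n$ gives $\beta=\alpha_n+O(c)$. Hence $\beta/c\to\infty$ and $y=\beta+O_P(c)$.

Below, $K\ge1$ is fixed before $n\to\infty$. Constants $C$ depend on neither $n$ nor $K$, and inequalities involving $K$ hold for $n\ge n_0(K)$.

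**Step 1. The transition from $s$ to $t$ is asymptotically linear.**

Let $S'$ be an independent copy of $S$. Since $S_y+R$ and $S'_y+R$ have the same law, $(S_y-S'_y)/c$ is tight. Conditioning on $y$, and using (5) and $P(y\ge\beta)\ge1/2$, we get
$$E\rho\Big(\frac{S_y-S'_y}{Kc}\Big)\ge\tfrac14D_{Kc}(S_\beta).$$
Let $h$ be a median of $\zeta_l$. Put $V=(\zeta_l-h)/c$ and $\varepsilon_K=E\rho(V/K)$. Lemma 5 and (4) yield
$$\lim_{K\to\infty}\limsup_n\beta\varepsilon_K=0.\tag{10}$$
Thus $V$ is $\beta$-tight. Put $\mu_n=h+cE\chi(V)$. The variable $h+c\chi(V)$ lies between $h$ and $\zeta_l$. It is therefore non-negative, and at least $h$ with probability at least $1/2$. So $\mu_n\ge h/2\ge0$.

By Lemma 6, $Ee^{i\theta(\zeta_l-\mu_n)/c}=1+O(1/\beta)$ for each $\theta$. Since $|y-\beta|=o_P(\beta)$, conditioning on $y$ shows that
$$S_y-S_\beta-\mu_n(y-\beta)=o_P(c).$$
Therefore
$$U_n'=\mu_nU_n+R_n+o_P(1),$$
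where $R_n=(S_\beta+R+\mu_n(\alpha_n-\beta)-\alpha_n')/c$ is independent of $U_n$.

Let $\tilde U_n$ be a copy of $U_n$ independent of $(U_n,R_n)$. Both $\mu_nU_n+R_n$ and $\mu_n\tilde U_n+R_n$ are tight, so $\mu_n(U_n-\tilde U_n)$ is tight. As $U$ is non-degenerate, $\mu_n$ is bounded.

For any limit point $\mu$ of $\mu_n$, the variable $U'-\mu U$ is independent of $U$. By (H), $\mu\ne0$. If $\mu'$ is another limit point, computing $E[e^{i\theta U'}\mid U]$ in two ways shows that $e^{i\theta(\mu-\mu')U}$ is almost surely constant for each small $\theta$. Hence $\mu=\mu'$. We conclude that
$$\mu_n\to\mu\in(0,\infty),\qquad h=O(1),\qquad V\ge-C.$$

**Step 2. From $l$ generations to one generation.**

For fixed $\gamma>0$ and $w\ge-C$, we have $|e^{-\gamma w}-1+\gamma\chi(w)|\le C_\gamma\rho(w)$. Also $(E\chi(W))^2\le E\rho(W)$. Thus, for any variable $W\ge-C$ with $E\rho(W)$ small enough,
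$$-\gamma^{-1}\log Ee^{-\gamma W}=E\chi(W)+O\big(E\rho(W)\big),\tag{11}$$
with a constant depending only on $\gamma$ and $C$. Taking $W=V/K$ gives
$$\frac{u_l(\gamma/K)}{\gamma/K}=h+KcE\chi(V/K)+O(Kc\,\varepsilon_K).\tag{12}$$

For $K=1$, the right side is $\mu_n+O(c/\beta)$. So $u_l(\lambda)\to\mu\lambda$ for every $\lambda$, and by monotonicity the convergence is locally uniform. Fix an integer $J>t/(t-s)$. Then $u_{Jl}(\lambda)\to\mu^J\lambda$. Put $\Gamma=2\max(\mu^J,\mu^{-J})$. Since orbits are monotone, for each fixed $\lambda>0$ and all large $n$,
$$\lambda/\Gamma\le u_k(\lambda)\le\Gamma\lambda\qquad(0\le k\le k_1).\tag{13}$$

The function $v(\lambda)=u_1(\lambda)/\lambda$ is non-increasing, and
$$u_l(\lambda)/\lambda=\prod_{k=0}^{l-1}v\big(u_k(\lambda)\big).$$
Set $v_1=v(1/K)$, $v_2=v(2/K)$, $\lambda_-=1/(\Gamma K)$ and $\lambda_+=2\Gamma/K$. By (13), $u_k(\lambda_-)\le1/K$ and $u_k(\lambda_+)\ge2/K$ for $k<l$. Hence
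$$\frac{u_l(\lambda_+)}{\lambda_+}\le v_2^{\,l}\le v_1^{\,l}\le\frac{u_l(\lambda_-)}{\lambda_-}.\tag{14}$$
Both outer terms tend to $\mu$. It follows that
$$n(v_j-1)\to a:=\frac{\log\mu}{t-s},\qquad j=1,2.\tag{15}$$

Apply (12) with $\gamma=1/\Gamma$ and with $\gamma=2\Gamma$. The main terms are the same, so the outer terms of (14) differ by at most $CKc\,\varepsilon_K$. Moreover, $v_1^l-v_2^l\ge lv_2^{l-1}(v_1-v_2)$ and $v_2^{l-1}\to\mu$. We obtain
$$0\le v_1-v_2\le CKc\,\varepsilon_K/n.\tag{16}$$

**Step 3. The offspring law.**

Let $W=\exp\{-(\xi_n-v_1)/(Kc)\}$. By the definitions of $v_1$ and $v_2$,
$$EW=1,\qquad EW^2=\exp\{2(v_1-v_2)/(Kc)\}.$$
Thus (16) gives $E(W-1)^2\le C\varepsilon_K/n$.

We have $|e^{-w}-1|\ge\frac12(|w|\wedge1)$ for all real $w$. Since $\xi_n$ is an integer, $|\xi_n-v_1|\ge\frac12|\xi_n-1|$ once $|v_1-1|\le1/2$. Therefore
$$E\rho(\hat\xi_n/K)\le16E(W-1)^2\le C\varepsilon_K/n.$$
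By (10), **$\hat\xi_n$ is $n\beta$-tight**.

Applying (11) to $\hat\xi_n\ge-1$ gives
$$v(1)=m_n+O\big(c/(n\beta)\big)=m_n+o(1/n).$$
By (15) with $K=1$, **$n(m_n-1)\to a$**.

**Step 4. The immigration law.**

The variable $Y_n(t)$ is the sum of the following independent terms: the descendants of the initial population, and $Q_0,\dots,Q_{k_1-1}$, where $Q_k$ is a sum of $\eta_n$ independent copies of $\zeta_k$.

Put $L=Kc$, and let $T_d$ be a sum of $d$ independent copies of $\zeta_k$. By Jensen's inequality and (13) with $\lambda=1/K$,
$$E\rho(T_d/L)\ge\big(1-Ee^{-T_d/L}\big)^2\ge\big(1-e^{-d/(\Gamma L)}\big)^2\ge\frac{\rho(d/L)}{4\Gamma^2}.$$
Take two independent copies of $Q_k$ and condition on their numbers of summands $\eta,\eta'$. Their difference is then $\pm T_{|\eta-\eta'|}$ plus an independent symmetric variable. So (5) gives $D_L(Q_k)\ge D_L(\eta_n)/(8\Gamma^2)$.

Tightness of $U_n'$ gives $\lim_K\limsup_nD_{Kc}(Y_n(t))=0$. For large $K$, Lemma 5 therefore applies and yields
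$$k_1D_{Kc}(\eta_n)\le224\,\Gamma^2D_{Kc}(Y_n(t)).$$
By (4), **$\hat\eta_n$ is $n$-tight**.

**Step 5. The scales $\beta$ and $b_n$ are comparable.**

By Step 4 and Lemma 6, $F=x_n+k_0\omega_n+O_P(c)$. For large $n$, concavity and (13) give
$$u_k(c/\beta)\ge(c/\beta)u_k(1)\ge c/(\Gamma\beta),\qquad k\le k_0.$$
Using $P(y\le\beta)\ge1/2$ and (9), we get
$$\frac1{2e}\le Ee^{-y/\beta}\le Ee^{-F/(\Gamma\beta)}.$$
So $F/\beta$ cannot tend to infinity in probability along a subsequence. Hence $b_n=O(\beta)$.

Since $n(m_n-1)$ is bounded, $B_n=O(b_n)=O(\beta)$ uniformly on compact intervals. By Steps 3 and 4 and Lemma 6, Proposition 7(i) applies with $\beta_n=\beta$, $\tilde m_n=m_n$ and $\tilde\omega_n(k)=\omega_n$. It gives $y=B_n(s)+O_P(c)$. Consequently
$$\beta=B_n(s)+O(c)\le Cb_n+o(\beta).$$

Thus $b_n/\beta$ is bounded away from $0$ and $\infty$. Steps 3 and 4 now give (C1) and (T), and Lemma 8 gives tightness of $Z_n$. This proves (i).

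### Part (ii)

Now $y/c$ is tight. Let $\tilde y$ be a copy of $y$ independent of $(y,S,R)$. Then $(S_y-S_{\tilde y})/c$ is tight. Since $U$ is non-degenerate, there is $\delta>0$ with $P(y-\tilde y>\delta c)\ge\delta$ for large $n$. Hence $S_{\lceil\delta c\rceil}/c$ is tight. Its Laplace transform is at most $e^{-\delta u_l(\lambda)}$, so
$$\lim_{\lambda\downarrow0}\limsup_nu_l(\lambda)=0.$$
Also $\liminf_nu_l(\lambda)>0$ for every $\lambda>0$. Otherwise $S_y/c\to0$ in probability along a subsequence, and $U'$ would be independent of $U$.

Both properties pass to every fixed iterate of $u_l$. Since orbits are monotone, for every $T$ we have
$$\lim_{\lambda\downarrow0}\limsup_n\max_{k\le nT}u_k(\lambda)=0,\qquad \liminf_n\min_{k\le nT}u_k(\lambda)>0\quad(\lambda>0).\tag{17}$$

Given $\epsilon>0$, choose $\lambda>0$ with $Ee^{-\lambda y/c}\ge1-\epsilon$ for all $n$. By (9) and the second part of (17), $Ee^{-\kappa F/c}\ge1-\epsilon$ for some $\kappa>0$ and all large $n$. Thus $F/c$ is tight.

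Splitting the immigration into boundedly many blocks of length $k_0$ shows that $(x_n+\sum_{j\le nr}\eta_n(j))/c$ is tight for every $r$. By (9) and the first part of (17), so is $Y_n(r)/c$. ∎

## 6. Proof of Theorem 1

**(a) ⇒ (b).** Let $Z^*$ be a fluctuation limit. Choose $s>0$ with $Z^*(s)$ non-degenerate. By stochastic continuity there is $t>s$ such that $Z^*(t)$ is not independent of $Z^*(s)$, for otherwise $Z^*(s)$ would be independent of itself. So (H) holds with $\alpha_n=A_n(s)$.

Since $Y_n(t_0)/c_n\to\infty$ in probability, Theorem 2(ii) excludes any bounded subsequence of $\alpha_n/c_n$. Hence $\alpha_n/c_n\to\infty$. The rest of (b) is immediate.

**(b) ⇒ (c).** Theorem 2(i) gives (C1) and (T). Take two subsequences as in Lemma 8, with limits $(Z,\Psi_0,\Psi_1)$ and $(Z',\Psi_0',\Psi_1')$. Both have the same $a$. Since $e^{-at}Z(t)=\int_0^te^{-ar}dM(r)$,
$$\log E\exp\{i\theta e^{-at}Z(t)\}=\int_0^t\big(\Psi_0+e_a(r)\Psi_1\big)(e^{-ar}\theta)\,dr.$$

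For $t$ in the dense set of (b), the laws of $Z(t)$ and $Z'(t)$ are translates of each other. With $\Delta_j=\Psi_j-\Psi_j'\in\mathcal E$, this means that
$$\int_0^t\big(\Delta_0+e_a(r)\Delta_1\big)(e^{-ar}\theta)\,dr=i\,d(t)\,\theta\qquad(\theta\in\mathbb R)$$
for some real $d(t)$. By continuity, the identity extends to all $t$ in the interval. Differentiating in $t$ shows that $\Delta_0+e_a(t)\Delta_1$ has the form in (7), so it vanishes. Two different values of $t$ give $\Delta_0=\Delta_1=0$.

All such subsequences thus have the same $(\Psi_0,\Psi_1)$, which proves (C2). If both functions vanished, $Z(s)$ would be degenerate, and so would $U$.

**(c) ⇒ (a) and functional convergence.** We first prove (T). The functions $\exp(-|\operatorname{Re}\Psi_{j,n}|)$ are characteristic functions of symmetric compound Poisson laws. By (C2) and Lévy's continuity theorem they converge locally uniformly. Hence
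$$\lim_{K\to\infty}\limsup_n\sup_{|\theta|\le1/K}|\operatorname{Re}\Psi_{j,n}(\theta)|=0,\qquad j=0,1.$$
The real parts of $\psi_n^\xi$ and $\psi_n^\eta$ are non-positive, and
$$n^2\omega_n\psi_n^\xi=\Psi_{1,n}-n(m_n-1)\,nx_n\psi_n^\xi.$$
By (C1),
$$nb_n|\operatorname{Re}\psi_n^\xi|+n|\operatorname{Re}\psi_n^\eta|\le C\big(|\operatorname{Re}\Psi_{0,n}|+|\operatorname{Re}\Psi_{1,n}|\big).$$
By (6), $(\xi_n-m_n)/c_n$ is $nb_n$-tight and $(\eta_n-\omega_n)/c_n$ is $n$-tight. For large $n$ we have $|\xi_n-1|\le2|\xi_n-m_n|$. This and (4) give (T).

By Lemma 8, $(Z_n)$ is tight, and every limit point has the law specified by $a$ and (2). So $Z_n\Rightarrow Z$ in $\mathbb D$. The process $Z$ is stochastically continuous, so the finite-dimensional distributions converge too.

If $Z$ were deterministic, (2) and (7) would give $\Psi_0=\Psi_1=0$. Finally, (C1) gives $\liminf_nB_n(t)/b_n>0$ for $t>0$, so $B_n(t)/c_n\to\infty$. This proves (a).

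For any other centring $A_n$ giving a fluctuation limit, $(B_n(t)-A_n(t))/c_n$ converges for each $t$, by convergence of types. The limit is continuous in $t$ because both limit processes are stochastically continuous. ∎

## 7. Proof of Theorem 3

**Every limit has the stated form.** Apply Theorem 1 and Lemma 8, and pass to a subsequence along which $c_n\to c\in[1,\infty]$. If $c=\infty$, then $\hat\xi_n\ge-1/c_n\to0$, so $X$ has no negative jumps. This is type (I).

Suppose $c<\infty$. On $c_n^{-1}\mathbb Z$ we have $|\chi|\le c_n\rho$. Thus
$$n|m_n-1|\le nc_n^2E\rho(\hat\xi_n)=O(1/b_n),$$
so $a=0$. In Lemma 6, both walks have $d_n=O(1/N_n)$, so $\gamma=0$. Their measures $\Lambda$ are carried by $c^{-1}\{-1,1,2,\dots\}$ and $c^{-1}(\mathbb Z\setminus\{0\})$ respectively. This is type (II), up to drifts. Drifts change $Z$ only by a continuous deterministic function.

**Every process of type (I) occurs.** We may assume that $X$ has exponent
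$$-\sigma^2\theta^2/2+\int_0^\infty\big(e^{i\theta u}-1-i\theta\chi(u)\big)\Pi(du).$$
Take $c_n=n^2$, $\beta_n=n^{7/2}$, $N_n=n\beta_n$ and $x_n=\lfloor p\beta_n\rfloor$. Put
$$\tilde\omega_n=\big\lfloor(1-p)n^{5/2}+n^{9/4}\big\rfloor,\qquad \eta_n(k)=\Big(\tilde\omega_n+\big\lfloor c_n\big(I(\tfrac kn)-I(\tfrac{k-1}n)\big)\big\rfloor\Big)^+.$$
Since $\tilde\omega_n/c_n\to\infty$, almost surely the positive part has no effect for all $k\le nT$ once $n$ is large. The total rounding error in $I_n$ on $[0,T]$ is at most $nT/c_n\to0$. Hence $I_n\Rightarrow I$.

Let $\Pi_n$ be the restriction of $\Pi$ to $(n^{-1/2},\infty)$. Its mass is $O(n)$. Let the law of $\xi_n-1$ consist of the image of $\Pi_n/N_n$ under $u\mapsto\lfloor c_nu\rfloor$, masses $r_\pm$ at $\pm1$, and the remaining mass at $0$, where
$$r_+=\frac{\sigma^2c_n^2}{2N_n}+\frac{a^+}n,\qquad r_-=\frac{\sigma^2c_n^2}{2N_n}+\frac{a^-}n+\frac1{N_n}\int\big(\lfloor c_nu\rfloor\wedge c_n\big)\Pi_n(du).$$
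This is a probability law for large $n$, and $m_n=1+a/n$. Moreover,
$$N_n(r_++r_-)/c_n^2\to\sigma^2,\qquad N_n\big(E\chi(\hat\xi_n)\big)^2\to0.$$
By dominated convergence, $\Lambda_n\to\sigma^2\delta_0+\rho\Pi$ weakly. Lemma 6 gives $X_n\Rightarrow X$ with $\tilde m_n=m_n$. Proposition 7(ii) now gives the required limit, with $\phi$ as in (3).

**Every process of type (II) occurs.** Use the same formulas for $\beta_n,N_n,x_n,\tilde\omega_n,\eta_n$, but with $c_n=c$. There is now no rounding error. Let $\Pi$ be the Lévy measure of $X$, and put $P(\xi_n-1=j)=\Pi(\{j/c\})/N_n$ for $j\ne0$. Apply Proposition 7(ii) with $\tilde m_n=1$. ∎

## 8. Proof of Corollary 4

Convergence in $\mathbb D$ gives finite-dimensional convergence outside a countable set of times [6, Chapter VI]. The limit is right-continuous and non-deterministic. So, as in Section 6, there are times $0<s<t$ outside that set at which its values are dependent. Since $EY_n(s)/c_n\to\infty$, Theorem 1(b) holds. Thus (C1) and (C2) hold and $Z_n$ converges. By convergence of types,
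$$\delta_n(t):=\big(EY_n(t)-B_n(t)\big)/c_n$$
converges for all but countably many $t$.

By (M1), $c_n\to\infty$ and $q_n\le2\bar\omega_n=O(1)$. For large $n$, the truncations defining $m_n$ and $\omega_n$ therefore act only from above. Hence
$$d_n:=n^2(\bar m_n-m_n)/c_n\ge0,\qquad d_n':=n(\bar\omega_n-\omega_n)/c_n\ge0.$$
We have
$$c_n\delta_n(t)=\bar\omega_n\sum_{j<\lfloor nt\rfloor}(\bar m_n^j-m_n^j)+(\bar\omega_n-\omega_n)\sum_{j<\lfloor nt\rfloor}m_n^j.$$
Both terms are non-negative, and both $m_n$ and $\bar m_n$ are $1+O(1/n)$. So $d_n$ and $d_n'$ are bounded. It follows that $\omega_n\to\omega$, that the constants $a$ in (M1) and (C1) agree, and that
$$\delta_n(t)=\omega d_n\int_0^tre^{ar}dr+d_n'e_a(t)+o(1).$$
The two functions of $t$ are continuous and linearly independent. Hence $d_n$ and $d_n'$ converge.

Together with (C2), this shows that the sum of $n^2$ copies of $V_n=(\xi_n-\bar m_n)/c_n$ converges in law. By the classical criterion in Section 3, $n^2E\chi(V_n)$ converges and $n^2\rho(u)P(V_n\in du)$ converges weakly. Since $V_n\ge-1$ for large $n$, the functions $n^2(Ee^{-\lambda V_n}-1)$ converge locally uniformly in $\lambda\ge0$.

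Write $z=1-\lambda/c_n=e^{-\lambda_n/c_n}$, so that $\lambda_n\to\lambda$. Then
$$-G_n(\lambda)=z^{\bar m_n}\,n^2\big(Ee^{-\lambda_nV_n}-1\big)+n^2\big(z^{\bar m_n}-1+\bar m_n\lambda/c_n\big).$$
The first term converges, and the second tends to $a\gamma_0\lambda^2/2$. So $G_n$ converges pointwise.

The function $-G_n$ is convex with $G_n(0)=G_n'(0)=0$. Therefore $|G_n'(\lambda)|\le|G_n(\lambda+1)|$, which gives the uniform Lipschitz property on bounded intervals.

The same argument applies to $H_n$, with $n$ copies of $(\eta_n-\bar\omega_n)/c_n$. The second term then tends to $\omega(\omega-1)\gamma_0\lambda^2/2$. ∎

## References

1. M. Barczy and D. Bezdány, *Functional limit theorems for Galton–Watson processes with inhomogeneous immigration*, arXiv:2609.18503; and the sequel on deterministic limit functions, arXiv:2610.39771 (2026).
2. M. E. Caballero, J. L. Pérez Garmendia and G. Uribe Bravo, *A Lamperti-type representation of continuous-state branching processes with immigration*, Ann. Probab. 41 (2013), 1585–1627.
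3. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
4. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
5. A. Grimvall, *On the convergence of sequences of branching processes*, Ann. Probab. 2 (1974), 1027–1045.
6. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
7. M. Ispány, G. Pap and M. C. A. van Zuijlen, *Fluctuation limit of branching processes with immigration and estimation of the means*, Adv. Appl. Probab. 37 (2005), 523–538.
8. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
9. K. Kawazu and S. Watanabe, *Branching processes with immigration and related limit theorems*, Theory Probab. Appl. 16 (1971), 36–54.
10. J. Lamperti, *The limit of a sequence of branching processes*, Z. Wahrsch. Verw. Gebiete 7 (1967), 271–288.
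11. Z. Li, *A limit theorem for discrete Galton–Watson branching processes with immigration*, J. Appl. Probab. 43 (2006), 289–295.
12. C. Ma, *A fluctuation limit theorem of branching processes with immigration and statistical applications*, arXiv:0906.2586 (2009).
13. I. Rahimov, *Approximation of fluctuations in a sequence of nearly critical branching processes*, Stoch. Models 25 (2009), 348–373.
14. W. Whitt, *Some useful functions for functional limit theorems*, Math. Oper. Res. 5 (1980), 67–85.
15. S. Yang, *A fluctuation limit theorem of branching processes and its applications*, Statist. Sinica 20 (2010), 1273–1289.
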